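\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\nm}{\|}{\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\Hm}{\dot H_0^{-1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hr}{\hat\rho}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
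\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bfseries\large THE SHARP NASH STRATIFICATION INEQUALITY AND THE GEOMETRY OF BLOW-UP SUPPRESSION BY BUOYANCY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiselev and Sarsam refined the Nash inequality, on a class of planar domains with connected horizontal cross-sections, by a mixing norm that detects stratification. We find the optimal form of their inequality,
\[
\|f-f_M\|_{L^2}^2\lesssim \|f-f_M\|_{L^1}^{8/7}\|\nabla f\|_{L^2}^{6/7}
+\|\partial_1f\|_{\dot H_0^{-1}}^{2/5}\|f-f_M\|_{L^1}^{4/5}\|\nabla f\|_{L^2}^{4/5},
\]
and prove it on every bounded $C^{1,1}$ planar domain. The power $2/5$ replaces $8/987$. We also obtain the sharp inequality in every dimension, and we determine all admissible exponents on each planar Lipschitz domain.

We then study the Patlak--Keller--Segel equation coupled by buoyancy to Darcy's law. On every bounded $C^1$ planar domain, and for every nonzero coupling, all solutions are global and satisfy $\|\rho(t)\|_{L^\infty}\le C(1+1/t)$, where $C$ depends on the datum only through its mass. Global regularity does not extend to all Lipschitz domains. It holds in a square with horizontal sides, but in a square tilted by an angle $\gamma\in(0,\pi/2)$ there is a critical mass for finite-time blow-up, equal to $8/\sin 2\gamma$ for every nonzero coupling.
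\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^d$, $d\ge2$, be a Lipschitz domain. Domains in this article are always open, bounded and connected. For $f\in H^1(\Omega)$ with mean $f_M$, and for a real number $D\ge1$, set
\[
\cN_D(f):=\nm{f-f_M}_1^{\frac4{D+2}}\nm{\grad f}_2^{\frac{2D}{D+2}}.
\]
The inequality of Nash \cite{N58} reads $\nm{f-f_M}_2^2\lesssim\cN_d(f)$. A stratified function, meaning one that locally depends only on the height $x_d$, should obey this bound with a formal dimension $D$ smaller than $d$. Write $\grad'=(\partial_1,\dots,\partial_{d-1})$. A \emph{Nash stratification inequality} is a stable version of this principle:
\begin{equation}\label{eq:S}
\nm{f-f_M}_2^2\le C\,\cN_D(f)+C\,\nm{\grad'f}_{\Hm}^{2\vartheta}\,\cN_d(f)^{1-\vartheta}
\qquad\text{for all }f\in H^1(\Omega).
\end{equation}
Here and below $1\le D<d$ and $0<\vartheta\le1$. The inequality becomes stronger as $D$ decreases or $\vartheta$ increases.

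Kiselev and Sarsam \cite{KS26} introduced \eqref{eq:S} and proved it for $d=2$, $D=3/2$ and $\vartheta=4/987$. Their domains are smooth, have connected horizontal cross-sections, and have exactly two horizontal tangencies, both of finite order. They left open the optimal exponents, the case of general domains, and the case $d\ge3$. We answer these three questions, and then draw the consequences for the chemotaxis-fluid system that motivated them.

\subsection{Previous literature on the PKS-IPM system}

On a planar domain, the Patlak--Keller--Segel (PKS) equation coupled to incompressible porous media (IPM) flow is
\begin{equation}\label{eq:PKS}
\begin{cases}
\partial_t\rho+u\cdot\grad\rho-\lap\rho+\dv(\rho\grad c)=0,\qquad -\lap c=\rho-\rho_M,\\
u=-\grad p-g\rho e_2,\qquad \dv u=0,\\
\partial_n\rho=\partial_nc=u\cdot n=0\ \text{ on }\partial\Omega,\qquad \rho(\cdot,0)=\rho_0\ge0.
\end{cases}
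\end{equation}
The mass $m=\int_\Omega\rho$ is conserved. For $g=0$ there is no flow, and solutions of large mass can blow up in finite time \cite{JL92,N01}. In chemotaxis models without flow, a convex corner of angle $\theta$ lowers the mass threshold to $4\theta$; see \cite{GZ98,FL23}.

Blow-up can be prevented by suitable prescribed flows whose amplitude is large relative to the datum \cite{KX16,BH17}. Hu, Kiselev and Yao \cite{HKY25} discovered that the active flow in \eqref{eq:PKS} needs no largeness: on the periodic strip, every $g\ne0$ gives global regularity for all smooth data. Their argument balances growth of the $L^2$ norm against loss of potential energy, whose rate is the square of the mixing norm, as in \cite{KY23}. They expected the result to hold on all smooth bounded domains \cite[Remark 1.3]{HKY25}. Kiselev and Sarsam \cite{KS26} used \eqref{eq:S} to confirm this for the class of domains described above.

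\subsection{Main results and organization}

\begin{theorem}\label{thm:sharp}
Let $\Omega\subseteq\R^d$, $d\ge2$, be a $C^{1,1}$ domain. Then \eqref{eq:S} holds whenever
\[
D\ge\frac{d+1}2\qquad\text{and}\qquad\vartheta\le\vartheta_d:=\frac{d-1}{2d+1}.
\]
The condition on $\vartheta$ is necessary on every domain. The condition on $D$ is necessary if $\partial\Omega$ is $C^2$ with nonzero Gauss curvature near some lowest point, as it is for a ball.
\end{theorem}

In the plane we can decide every case on every Lipschitz domain. The answer involves a function $\omega(b)$, given in Definition \ref{def:omega}. Up to a factor of two, it is the length of the shortest horizontal chord of $\Omega$ that contains a point at distance at least $b$ from $\partial\Omega$.

\begin{theorem}\label{thm:planar}
On a Lipschitz domain $\Omega\subseteq\R^2$, inequality \eqref{eq:S} holds if and only if
\[
\vartheta\le\frac15\qquad\text{and}\qquad\liminf_{b\to0}\frac{\omega(b)}{b^{D-1}}>0.
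\]
\end{theorem}

We turn to \eqref{eq:PKS}. Solutions are understood as in Section \ref{sec:basic}. On smooth domains they are smooth for $t>0$.

\begin{theorem}\label{thm:global}
Let $\Omega\subseteq\R^2$ be a $C^1$ domain or, more generally, a Lipschitz domain with $\omega(b)/b\to\infty$ as $b\to0$. Let $g\ne0$. For every nonnegative $\rho_0\in L^\infty(\Omega)$ of mass $m>0$, the solution of \eqref{eq:PKS} is global, and
\[
\nm{\rho(t)}_\infty\le e^{C(1+1/|g|)}\Big(1+\frac1t\Big)\qquad\text{for all }t>0,
\]
where $C$ depends only on $\Omega$ and $m$.
\end{theorem}

This confirms the expectation of \cite{HKY25} for planar domains of any topology. The variance bound in \cite[Theorem 1.2]{KS26} involves $\nm{\rho_0}_2$, whereas ours depends on the datum only through its mass and has the smoothing rate of the heat equation.

Some condition on the domain is necessary. A convex polygon with no horizontal side has, after a translation, the form
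\begin{equation}\label{eq:polygon}
\Omega=\{0<x_2<H,\ F_-(x_2)<x_1<F_+(x_2)\}.
\end{equation}
Its width $A:=F_+-F_-$ is concave, piecewise affine, and vanishes at $0$ and $H$. We put $\kappa_L:=A'(0)$ and $\kappa_U:=-A'(H)$.

\begin{theorem}\label{thm:polygon}
Let $\Omega$ be a convex polygon with no horizontal side.
\begin{enumerate}
\item[(a)] If $g\ne0$ and $m<4\min\{\kappa_L,\kappa_U\}$, then every solution of \eqref{eq:PKS} of mass $m$ is global and bounded.
\item[(b)] If $g>0$ and $m>4\kappa_L$, then there is $\eta>0$ such that every solution of mass $m$ with $\int_\Omega x_2^2\rho_0\le\eta$ blows up in finite time. By reflection, the same holds at the top vertex if $g<0$ and $m>4\kappa_U$.
\end{enumerate}
In particular, if $\kappa_L=\kappa_U$, the critical mass is $4\kappa_L$ for every $g\neq0$. For a rectangle tilted by an angle $\gamma\in(0,\pi/2)$ it equals $4(\tan\gamma+\cot\gamma)=8/\sin2\gamma$.
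\end{theorem}

\begin{remark}
In flat geometry, the exponent $1/5$ is what Nash's Fourier argument gives once the frequencies are confined to a narrow cone about the vertical axis. Fourier arguments of this kind are used on the strip in \cite{HKY25}. To treat curved boundaries, \cite{KS26} splits $f$ into its cross-sectional average and a remainder. We instead compare $f$ with its averages over thin horizontal plates, in the spirit of the integral representations of Besov, Il'in and Nikol'skii \cite{BIN78}. This comparison is local, so the topology of the cross-sections plays no role.
\end{remark}

\begin{remark}
We do not compute the best constants in \eqref{eq:S}, and we do not claim that the dependence on $g$ in Theorem \ref{thm:global} is optimal. For $g>0$, Theorem \ref{thm:polygon} leaves open the masses $4\min\{\kappa_L,\kappa_U\}\le m\le4\kappa_L$.
\end{remark}

Section \ref{sec:setting} fixes the geometric setting. Theorems \ref{thm:sharp} and \ref{thm:planar} are proved in Section \ref{sec:nash}, Theorem \ref{thm:global} in Section \ref{sec:gwp}, and Theorem \ref{thm:polygon} in Section \ref{sec:polygon}.

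\section{Setting and preliminaries}\label{sec:setting}

\subsection{Domain geometry}

A Lipschitz domain has the uniform cone property, which we use in the following form. There are $L\ge1$, $r_0>0$, a finite cover of $\Omega$ by measurable subsets $\Omega_j$, and unit vectors $\nu_j$, such that
\begin{equation}\label{eq:cone}
B(y+Lb\nu_j,b)\subseteq\Omega\qquad\text{whenever } y\in\Omega,\quad\dist(y,\Omega_j)\le r_0,\quad0<b\le r_0.
\end{equation}
In a boundary chart, $\nu_j$ is the direction in which $\Omega$ lies above a Lipschitz graph. We set $a_0:=r_0/(L+d)$.

\begin{definition}\label{def:omega}
For $a>0$ and $\sigma\in\{\pm1\}^{d-1}$, consider the horizontal cube
\[
Q_\sigma(a):=\{w\in\R^d:\ w_d=0,\ 0\le\sigma_iw_i\le a\text{ for }i<d\}.
\]
For $y\in\Omega$ and small $b>0$, define
\[
\ell(y):=\sup\{a:\ y+Q_\sigma(a)\subseteq\Omega\text{ for some }\sigma\},\qquad
\omega(b):=\inf\{\ell(y):\ B(y,b)\subseteq\Omega\}.
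\]
\end{definition}

\begin{lemma}\label{lem:omega}
If $\Omega$ is $C^1$, then $\omega(b)/b\to\infty$ as $b\to0$. If $\Omega$ is $C^{1,\alpha}$ with $0<\alpha\le1$, then $\omega(b)\gtrsim b^{1/(1+\alpha)}$.
\end{lemma}

\begin{proof}
Write $\Omega=\{\Phi>0\}$, where $\Phi:\R^d\to\R$ has the regularity of $\partial\Omega$ and $\Phi\ge\dist(\cdot,\partial\Omega)$ in $\Omega$. If $B(y,b)\subseteq\Omega$, choose $\sigma$ so that $\sigma_i\partial_i\Phi(y)\ge0$ for all $i<d$. For $w\in Q_\sigma(a)$ we then have $\grad\Phi(y)\cdot w\ge0$. Hence $\Phi(y+w)\ge b-o(a)$ uniformly in $y$, and $\Phi(y+w)\ge b-Ca^{1+\alpha}$ in the $C^{1,\alpha}$ case.
\end{proof}

\subsection{Function spaces and notation}

Norms and integrals are over $\Omega$ unless indicated otherwise, and $\nm{\cdot}_q$ is the $L^q$ norm. The mixing norm is
\[
\nm{\partial_if}_{\Hm}:=\sup\Big\{\int f\,\partial_i\Psi:\ \Psi\in H_0^1(\Omega),\ \nm{\grad\Psi}_2\le1\Big\},\qquad
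\nm{\grad'f}_{\Hm}^2:=\sum_{i<d}\nm{\partial_if}_{\Hm}^2.
\]
Clearly $\nm{\partial_if}_{\Hm}\le\nm{f-f_M}_2$. By the Riesz representation theorem, there are vector fields $F_i$ with
\begin{equation}\label{eq:riesz}
\partial_if=\dv F_i\ \text{ in }\mathcal D'(\Omega),\qquad\nm{F_i}_2=\nm{\partial_if}_{\Hm}.
\end{equation}
In the plane, $\grad^\perp:=(-\partial_2,\partial_1)$. The constant $C$ may change from line to line.

\section{Sharp Nash inequalities that quantify stratification}\label{sec:nash}

Throughout this section $\Omega\subseteq\R^d$ is a Lipschitz domain. We state three auxiliary propositions, deduce the theorems from them, and then prove the propositions.

\subsection{Proofs of Theorems \ref{thm:sharp} and \ref{thm:planar}}

All of the positive results come from one linear estimate, in which $a$ and $b$ are the width and the thickness of a plate.

\begin{proposition}\label{prop:plate}
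Let $0<a,b\le a_0$, and let $S\subseteq\Omega$ be measurable. Suppose that $\ell(y)>a$ whenever $B(y,b)\subseteq\Omega$ and $\dist(y,S)\le Lb$. Then, for all $f\in H^1(\Omega)$,
\begin{equation}\label{eq:plate}
\nm{f}_{L^2(S)}\le C\Big(b\nm{\grad f}_2+\frac ab\nm{\grad'f}_{\Hm}+(a^{d-1}b)^{-1/2}\nm f_1\Big),
\end{equation}
where $C=C(\Omega)$. In particular, one may take $S=\Omega$ if $a<\omega(b)$.
\end{proposition}

The other two propositions give the obstructions.

\begin{proposition}\label{prop:theta}
If \eqref{eq:S} holds on $\Omega$, then $\vartheta\le\vartheta_d$.
\end{proposition}

\begin{proposition}\label{prop:basin}
If \eqref{eq:S} holds on $\Omega$, there is $c_0>0$ with the following property. Let $U\subseteq\Omega$ be open and nonempty, let $z_0:=\inf_Ux_d$, and suppose that $\partial U\cap\Omega\subseteq\{x_d\ge z_0+b\}$ for some $0<b\le1$. Then
\[
|U\cap\{x_d<z_0+b\}|\ge c_0b^D.
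\]
\end{proposition}

Optimizing \eqref{eq:plate} gives the multiplicative inequality.

\begin{corollary}\label{cor:power}
Suppose that $\omega(b)\gtrsim b^\beta$ for small $b$, where $0\le\beta<1$. Then \eqref{eq:S} holds with $D=1+(d-1)\beta$ and every $\vartheta\le\vartheta_d$.
\end{corollary}

\begin{proof}
Normalize $f_M=0$ and $\nm f_2=1$. Put $G:=\nm{\grad f}_2$ and $\zeta:=\nm{\grad'f}_{\Hm}$, and choose
\[
b:=\delta/G,\qquad a:=\delta\min\{b^\beta,\ b/\zeta\}.
\]
The Poincar\'e inequality gives $G\gtrsim1$. Thus, for small $\delta>0$ independent of $f$, we have $a,b\le a_0$ and $a<\omega(b)$, and the first two terms on the right of \eqref{eq:plate} contribute at most $1/2$. It follows that $a^{d-1}b\lesssim\nm f_1^2$.

If $a=\delta b^\beta$, this says $1\lesssim\nm f_1^2G^D$, that is, $1\lesssim\cN_D(f)$. Otherwise it says
\[
1\lesssim\zeta^{d-1}\nm f_1^2G^d=\zeta^{d-1}\cN_d(f)^{\frac{d+2}2}.
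\]
Raising this to the power $2/(2d+1)$ gives $1\lesssim\zeta^{2\vartheta_d}\cN_d(f)^{1-\vartheta_d}$. We may replace $\vartheta_d$ by any smaller exponent, because $\zeta^2\lesssim1\lesssim\cN_d(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:omega}, Corollary \ref{cor:power} applies for every $\beta\in[1/2,1)$. This covers all $D\in[(d+1)/2,d)$. The necessity of $\vartheta\le\vartheta_d$ is Proposition \ref{prop:theta}. Finally, consider a lowest point, at height $z_0$, where the Gauss curvature is nonzero. The component $U$ of $\Omega\cap\{x_d<z_0+b\}$ adjacent to it has volume $O(b^{(d+1)/2})$. Proposition \ref{prop:basin} then forces $D\ge(d+1)/2$.
\end{proof}

\begin{remark}
The same proof gives \eqref{eq:S} with $D=1+\frac{d-1}{1+\alpha}$ and $\vartheta=\vartheta_d$ on $C^{1,\alpha}$ domains. A cap of the form $x_d>|x'|^{1+\alpha}$ shows that this $D$ is optimal in that class.
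\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
In view of Corollary \ref{cor:power} and Proposition \ref{prop:theta}, it remains to show that \eqref{eq:S} implies $\ell(y)\gtrsim b^{D-1}$ whenever $B(y,b)\subseteq\Omega$ and $b\le1$. We may assume that $\ell(y)$ is smaller than a constant depending on $\Omega$.

The maximal horizontal chord $I$ through $y$ has length at most $2\ell(y)$, so it lies in one boundary chart. In that chart, $I$ lies above a Lipschitz graph and has both endpoints on it. Let $U$ be the region between $I$ and the graph. Then $\operatorname{diam}U\le C\ell(y)$, $\partial U\cap\Omega\subseteq I$, and $U$ lies on one side of the line through $I$. Since \eqref{eq:S} is invariant under reflection, we may assume that $U$ lies below this line.

The lower half of $B(y,b)$ meets $U$ but not $\partial U$, so it is contained in $U$. Hence $z_0:=\inf_Ux_2\le y_2-b$, and Proposition \ref{prop:basin} gives $c_0b^D\le b\operatorname{diam}U\le Cb\,\ell(y)$.
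\end{proof}

For Theorem \ref{thm:global} we need a qualitative version, valid under a weaker condition on $\omega$.

\begin{corollary}\label{cor:soft}
Let $d=2$ and suppose that $\omega(b)/b\to\infty$ as $b\to0$. For all $m,\eps>0$ there is $C_\eps=C_\eps(\Omega,m)$ such that
\[
\nm f_2^2\le\eps\nm{\grad f}_2+C_\eps\big(1+\nm{\partial_1f}_{\Hm}^2\big)\qquad\text{whenever }\nm f_1\le m.
\]
\end{corollary}

\begin{proof}
Given $R\ge1$, there is $b_R>0$ such that \eqref{eq:plate} holds with $S=\Omega$ and $a=Rb$ for all $b\le b_R$. Take $b^2=\min\{b_R^2,\,R^{-1/2}\nm{\grad f}_2^{-1}\}$. Then
\[
\nm f_2^2\le C(1+m^2)R^{-1/2}\nm{\grad f}_2+CR^2\nm{\partial_1f}_{\Hm}^2+Cm^2b_R^{-2},
\]
and it suffices to take $R$ large.
\end{proof}

\subsection{Proofs of auxiliary propositions}

\begin{proof}[Proof of Proposition \ref{prop:plate}]
By density we may assume $f\in C^\infty(\overline\Omega)$. Let $x\in S\cap\Omega_j$ and $y:=x+Lb\nu_j$. By \eqref{eq:cone} and the hypothesis, $y+Q_\sigma(a)\subseteq\Omega$ for some $\sigma$. There are finitely many pairs $(j,\sigma)$, so it suffices to estimate $f$ on the set $S'$ of those $x$ that correspond to one pair. Write $\nu=\nu_j$ and $Q=Q_\sigma(a)$. Applying \eqref{eq:cone} at $x$ and at the points $y+w$, we find that for all $x\in S'$,
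\begin{align}
x+tz&\in\Omega&&\text{for }z\in B(2Lb\nu,b),\ 0\le t\le1,\label{eq:incl1}\\
x+w+z&\in\Omega&&\text{for }z\in B(2Lb\nu,b),\ w\in Q.\label{eq:incl2}
\end{align}
Fix a nonnegative $\phi\in C_c^\infty(B(2L\nu,1))$ of integral one, let $\phi_b:=b^{-d}\phi(\cdot/b)$, and define
\[
T_wf(x):=\int f(x+w+z)\phi_b(z)\,dz,\qquad x\in S',\ w\in Q.
\]

First, by \eqref{eq:incl1}, we have $f(x+z)-f(x)=\int_0^1z\cdot\grad f(x+tz)\,dt$. Minkowski's inequality gives
\[
\nm{f-T_0f}_{L^2(S')}\le(2L+1)\,b\nm{\grad f}_2.
\]

Second, by \eqref{eq:incl2}, the function $\phi_b(\cdot-x-tw)$ is compactly supported in $\Omega$ for $0\le t\le1$. Since $w$ is horizontal, \eqref{eq:riesz} yields
\[
T_wf(x)-T_0f(x)=-\sum_{i<d}w_i\int_0^1\!\!\int F_i(x+tw+z)\cdot\grad\phi_b(z)\,dz\,dt.
\]
As $\nm{\grad\phi_b}_{L^1(\R^d)}\le C/b$, we obtain
\[
\nm{T_wf-T_0f}_{L^2(S')}\le C\frac ab\nm{\grad'f}_{\Hm}.
\]

Third, the average of $T_wf(x)$ over $w\in Q$ equals $\int f(x+z)\mathcal K(z)\,dz$, where
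\[
\mathcal K(z):=a^{1-d}\int_Q\phi_b(z-w)\,dw.
\]
This kernel has integral one and satisfies $0\le\mathcal K\le C(a^{d-1}b)^{-1}$. Hence its $L^2$ norm is at most $C(a^{d-1}b)^{-1/2}$. By Young's inequality, the average has $L^2(S')$ norm at most $C(a^{d-1}b)^{-1/2}\nm f_1$. Adding the three estimates proves \eqref{eq:plate}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Assume $0\in\Omega$, and fix nonzero $\phi\in C_c^\infty(\R^{d-1})$ and $\chi\in C_c^\infty(\R)$. For $R\ge1$ and small $b$, let
\[
f(x):=\phi\Big(\frac{x'}{Rb}\Big)\chi'\Big(\frac{x_d}b\Big),\qquad V:=R^{d-1}b^d.
\]
Then $f_M=0$, $\nm f_2^2\approx\nm f_1\approx V$, and $\nm{\grad f}_2^2\lesssim V/b^2$. For $i<d$,
\[
\partial_if=R^{-1}\partial_d\Big[(\partial_i\phi)\Big(\frac{x'}{Rb}\Big)\chi\Big(\frac{x_d}b\Big)\Big],
\]
so $\nm{\grad'f}_{\Hm}^2\lesssim V/R^2$. Dividing \eqref{eq:S} by $V$ gives
\[
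1\lesssim\big(R^{d-1}b^{d-D}\big)^{\frac2{D+2}}+R^{-2\vartheta+\frac{2(d-1)}{d+2}(1-\vartheta)}.
\]
Let $b\to0$ and then $R\to\infty$. We obtain $(d+2)\vartheta\le(d-1)(1-\vartheta)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basin}]
We use the iteration by which Sobolev inequalities are known to imply lower volume bounds \cite{A94,C96}. For $0<r\le b$, let
\[
V(r):=|U\cap\{x_d<z_0+r\}|,\qquad f:=(z_0+r-x_d)_+\one_U.
\]
We may assume $V(b)\le|\Omega|/2$. The hypothesis on $\partial U$ gives $f\in H^1(\Omega)$, $\grad'f=0$ and $\nm{\grad f}_2^2=V(r)$. Moreover, $\nm{f-f_M}_2^2\ge\frac12\nm f_2^2$ and $\nm{f-f_M}_1\le2V(r)^{1/2}\nm f_2$. Hence \eqref{eq:S} implies
\[
(r/2)^2\,V(r/2)\le\nm f_2^2\le CV(r)^{1+2/D}.
\]
In terms of $q(r):=V(r)/r^D$, this reads $q(r/2)\le C_0\,q(r)^{1+2/D}$.

Suppose that $C_0\,q(b)^{2/D}\le2^{-d}$. By induction $q(2^{-k}b)\le2^{-kd}q(b)$, so $V(r)=o(r^d)$ along $r=2^{-k}b$. On the other hand, take $x_0\in\overline U$ at height $z_0$. For small $r$, the set $\Omega\cap B(x_0,r)$ lies in a connected subset of $\Omega\cap\{x_d<z_0+b\}$, because $\Omega$ is Lipschitz. That subset meets $U$ but not $\partial U$, so it lies in $U$. Thus $V(r)\ge|\Omega\cap B(x_0,r)|\gtrsim r^d$, a contradiction. We conclude that $q(b)\ge(2^dC_0)^{-D/2}$.
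\end{proof}

\section{Global well-posedness of PKS-IPM on arbitrary \texorpdfstring{$C^1$}{C1} domains}\label{sec:gwp}

In this section $\Omega\subseteq\R^2$ is a Lipschitz domain, and constants depend only on $\Omega$ and $m$.

\subsection{Basic solution properties}\label{sec:basic}

Let $\PP$ be the orthogonal projection of $L^2(\Omega;\R^2)$ onto the orthogonal complement of $\grad H^1(\Omega)$. Darcy's law states that
\[
u=-gv,\qquad v:=\PP(\rho e_2).
\]
For $\Psi\in H_0^1(\Omega)$, the field $\grad^\perp\Psi$ lies in the range of $\PP$. Therefore, whatever the topology of $\Omega$,
\begin{equation}\label{eq:curl}
\int\rho\,\partial_1\Psi=\int v\cdot\grad^\perp\Psi,\qquad\text{and so}\qquad\nm{\partial_1\rho}_{\Hm}\le\nm v_2.
\end{equation}

On a planar Lipschitz domain, $\PP$ is bounded on $L^q$ for $4/3\le q\le4$; see \cite{M02,G12}. By duality, for such $q$ and all $f\in H^1(\Omega)$,
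\begin{equation}\label{eq:helm}
\nm{\grad f}_q\le C\sup\Big\{\int\grad f\cdot\grad\varphi:\ \varphi\in C^\infty(\overline\Omega),\ \nm\varphi_{W^{1,q'}}\le1\Big\}.
\end{equation}
We normalize $c$ to have mean zero. The embeddings $W^{1,4/3}\subseteq L^4$ and $W^{1,12/5}\subseteq L^\infty$ give
\begin{equation}\label{eq:c}
\nm{\grad c}_4\le C\nm\rho_{4/3},\qquad\nm c_{12}+\nm{\grad c}_{12/7}\le C\nm\rho_1.
\end{equation}

A \emph{solution} on $[0,T]$ is a bounded function $\rho\in C([0,T];L^2)\cap L^2(0,T;H^1)$ with $\rho(0)=\rho_0$ and
\begin{equation}\label{eq:weak}
\langle\partial_t\rho,\varphi\rangle=\int(\rho u+\rho\grad c-\grad\rho)\cdot\grad\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
This identity and all differential inequalities below hold for almost every $t$.

\begin{lemma}\label{lem:lwp}
Every nonnegative $\rho_0\in L^\infty(\Omega)$ generates a unique solution on a maximal interval $[0,T_*)$. It is nonnegative and has constant mass. If $T_*<\infty$, then $\nm{\rho(t)}_\infty\to\infty$ as $t\to T_*$.
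\end{lemma}

\begin{proof}
Let $h$ be a positive solution of the Neumann heat equation with unit mass. Nash's inequality gives $\nm{h(t)}_{4/3}\le Ct^{-1/4}$ for $t\le1$. Also,
\[
\nm{\grad h}_{4/3}^2\le\nm h_{4/3}^{2/3}\int h^{-2/3}|\grad h|^2=-\tfrac94\nm h_{4/3}^{2/3}\,\frac d{dt}\int h^{4/3}.
\]
Thus $\int_t^{2t}\nm{\grad h}_{4/3}^2\le Ct^{-1/2}$. Summing over dyadic intervals, we get $\int_0^T\nm{\grad h}_{4/3}\le CT^{1/4}$ for $T\le1$. By duality, the operator $F\mapsto\int_0^te^{(t-s)\lap_N}\dv F(s)\,ds$, with the divergence taken weakly as in \eqref{eq:weak}, maps $L^\infty(0,T;L^4)$ to $L^\infty(\Omega\times(0,T))$ with norm at most $CT^{1/4}$.

The map $\rho\mapsto\rho(u+\grad c)$ is a bounded quadratic map from $L^\infty$ to $L^4$. The contraction principle therefore gives existence, uniqueness and the continuation criterion. Testing \eqref{eq:weak} with $1$ gives conservation of mass. Testing with $\min\{\rho,0\}$ and applying Gr\"onwall's inequality gives nonnegativity, since the drift is bounded in $L^4$.
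\end{proof}

If $\partial\Omega$ is smooth, the usual elliptic and parabolic bootstrap gives $\rho\in C^\infty(\overline\Omega\times(0,T_*))$.

\subsection{The \texorpdfstring{$L^2$}{L2} norm and the potential energy}

We follow \cite{HKY25,KS26} in tracking the quantities
\[
X:=\nm\rho_2^2,\qquad Y:=\nm\rho_{H^1}^2,\qquad Z:=\nm v_2^2,\qquad E:=\frac1g\int x_2\,\rho.
\]
The Cauchy--Schwarz and Nash inequalities give $C^{-1}\le X\le CY^{1/2}$. For $q\ge2$, testing \eqref{eq:weak} with $q\rho^{q-1}$ gives
\begin{equation}\label{eq:Lq}
\frac d{dt}\int\rho^q+2\nm{\grad\rho^{q/2}}_2^2\le q\int\rho^{q+1}\le CqX^{1/2}\nm{\rho^{q/2}}_2\nm{\rho^{q/2}}_{H^1}.
\end{equation}
The last step uses Ladyzhenskaya's inequality $\nm f_4^2\le C\nm f_2\nm f_{H^1}$.

\begin{lemma}\label{lem:moser}
If $\Lambda\ge1$ and $X\le\Lambda$ on $[t-1/\Lambda,t]\subseteq[0,T_*)$, then $\nm{\rho(t)}_\infty\le C\Lambda$.
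\end{lemma}

\begin{proof}
This is Moser's iteration. By \eqref{eq:Lq}, the function $f=\rho^{q/2}$ satisfies $\frac d{dt}\nm f_2^2+\nm f_{H^1}^2\le Cq^2\Lambda\nm f_2^2$. Put
\[
y_k:=\Lambda^2\int_{t-(1+2^{-k})/(2\Lambda)}^t\int\rho^{2^{k+1}}.
\]
A cutoff in time and Ladyzhenskaya's inequality give $y_{k+1}\le C^{k+1}y_k^2$. Since $y_0\le\Lambda^2$, we have $y_k^{1/2^{k+1}}\le C\Lambda$. Now let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:XE}
There are $c_1,C_1>0$ such that
\[
(\log X)'\le-c_1Y^{1/2}+C_1X,\qquad|E|\le C|g|^{-1},\qquad E'\le-Z+C|g|^{-1}Y^{1/3}.
\]
\end{lemma}

\begin{proof}
Inequality \eqref{eq:Lq} with $q=2$ gives $X'\le-Y+CX^2$. Dividing by $X$ and using $X\le CY^{1/2}$ proves the first bound. The second is immediate. Since $\int\rho v_2=Z$, testing with $x_2$ gives
\[
E'=-Z+\frac1g\int(\rho\,\partial_2c-\partial_2\rho).
\]
By \eqref{eq:c}, $|\int\rho\,\partial_2c|\le C\nm\rho_{4/3}^2\le CX^{1/2}\le CY^{1/3}$. With $\chi:=\min\{1,\dist(\cdot,\partial\Omega)/\delta\}$,
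\[
\Big|\int\partial_2\rho\Big|=\Big|\int(1-\chi)\partial_2\rho-\int\rho\,\partial_2\chi\Big|\le C\delta^{1/2}Y^{1/2}+\frac m\delta.
\]
Taking $\delta=Y^{-1/3}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

By Lemma \ref{lem:omega}, we have $\omega(b)/b\to\infty$ in both cases of the theorem. Corollary \ref{cor:soft} and \eqref{eq:curl} give $C_1X\le\frac{c_1}2Y^{1/2}+C_2(1+Z)$ for some $C_2$. By Lemma \ref{lem:XE} and Young's inequality,
\[
(\log X+C_2E)'\le-\frac{c_1}4Y^{1/2}+C(1+|g|^{-3})\le-\frac XC+C(1+|g|^{-3}).
\]
Hence $W:=Xe^{C_2E}$ satisfies $W'\le-\alpha W^2+\beta W$, with positive constants obeying $\alpha^{-1},\beta\le e^{C(1+1/|g|)}$. Integrating the linear inequality for $1/W$ gives $W(t)\le(\beta+1/t)/\alpha$. Therefore
\[
X(t)\le K(1+1/t),\qquad K:=e^{C(1+1/|g|)}.
\]
Lemma \ref{lem:moser} with $\Lambda=2K(1+1/t)$ yields the stated bound on $(0,T_*)$. Lemma \ref{lem:lwp} then gives $T_*=\infty$.\qed

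\section{The critical mass in convex polygons}\label{sec:polygon}

Let $\Omega$ be as in \eqref{eq:polygon}. We regard functions of $x_2$, such as $A$, as functions on $\Omega$. Note that $\int A^{-q}\,dx<\infty$ for $q<2$, and that $\int_{\{A<h\}}A^{-1}\,dx\le Ch$. Constants may now also depend on $g$.

On a convex domain, the Neumann problem has $H^2$ regularity \cite[Section 3.2]{G85}. Thus $c\in H^2$. Moreover, $\rho$ solves
\begin{equation}\label{eq:strong}
\partial_t\rho=\lap\rho-(u+\grad c)\cdot\grad\rho+\rho(\rho-\rho_M),
\end{equation}
and the drift is bounded in $L^4$ on compact time intervals. The standard $H^1$ energy estimate then gives $\rho\in L^2_{\rm loc}(0,T_*;H^2)\cap H^1_{\rm loc}(0,T_*;L^2)$.

\subsection{Proof of Theorem \ref{thm:polygon}}

Part (a) rests on a functional that is unchanged by incompressible transport.

\begin{proposition}\label{prop:F}
Let $m<4\min\{\kappa_L,\kappa_U\}$. There are $c_2>0$ and a locally absolutely continuous function $\cF$ on $(0,T_*)$ such that $0\le\cF\le C\log(2+X)$ and, for every $\eps>0$,
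\[
\cF'\le-c_2X+\eps Y^{1/2}+C_\eps(1+Z).
\]
\end{proposition}

Part (b) is a moment argument in the tradition of \cite{N01}. The weight is the area $\cA(z):=\int_0^zA$ below height $z$, which gives the Darcy term a favorable sign. This weight violates the Neumann condition, so boundary traces of $\rho$ appear. We control them with a weighted version of the square-root functional used in \cite{BCC12}. Define
\[
V:=\int\cA\,\rho,\qquad\cH:=\int A\big(\sqrt{1+A\rho}-1\big),\qquad\hr:=\rho+\frac1A,
\]
and
\[
\cZ:=\int A|v|^2,\qquad\cI:=\int A^{3/2}\hr^{1/2}\big(|\grad\log\hr|^2+A^{-2}\big),\qquad\cE:=1+\cZ+\cI.
\]
We have $\int\hr=m+H$. Since $A'\le\kappa_L$, we also have $A^2\le2\kappa_L\cA$, and so
\begin{equation}\label{eq:HV}
0\le\cH\le\frac12\int A^2\rho\le\kappa_LV.
\end{equation}

\begin{proposition}\label{prop:H}
We have $\cH'\ge\frac18\cI-C_3(1+\cZ)$ for some constant $C_3>0$.
\end{proposition}

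\begin{proposition}\label{prop:V}
Let $g>0$. For every $\eps>0$ there is $V_\eps>0$ such that, whenever $V\le V_\eps$,
\[
V'\le-g\cZ+2\kappa_Lm-\tfrac12m^2+\eps\cE.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
(a) Combine Lemma \ref{lem:XE} with Proposition \ref{prop:F} for a small $\eps$. For a suitable constant $C_4$, the function
\[
\mathcal L:=\log X+\frac{C_1}{c_2}\cF+C_4E
\]
satisfies $\mathcal L'\le-\frac{c_1}4Y^{1/2}+C\le-X/C+C$. Also, $\log X-C\le\mathcal L\le C\log(2+X)$. Thus $\mathcal L$ decreases whenever it is large, and $X$ stays bounded. Lemmas \ref{lem:moser} and \ref{lem:lwp} finish the proof.

(b) Let $3\delta:=\frac12m^2-2\kappa_Lm>0$. Choose $\theta>0$ with $\theta\kappa_L\le\frac12$ and $\theta C_3\le\min\{\delta,g/2\}$. Then put $\eps:=\min\{\delta,g/2,\theta/8\}$. As long as $V\le V_\eps$, Propositions \ref{prop:H} and \ref{prop:V} give
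\[
(V-\theta\cH)'\le-\frac g2\cZ-\frac\theta8\cI-2\delta+\eps\cE\le-\delta.
\]
By \eqref{eq:HV}, $V/2\le V-\theta\cH\le V$. If $V(0)<V_\eps/2$, it follows by continuity that $V<V_\eps$ on $[0,T_*)$, and hence that $T_*\le V(0)/\delta$. Finally, $V(0)\le\frac12\kappa_L\int x_2^2\rho_0$.
\end{proof}

\subsection{Rearrangement and the proof of Proposition \ref{prop:F}}

Let $\kappa:=\min\{\kappa_L,\kappa_U\}$, and fix $m<m_1<m_2<4\kappa$. For a nonnegative $f\in H^1$ and a level $\lambda>0$, let $\mu(\lambda)$ be the area of $\{f>\lambda\}$ and $P(\lambda)$ its perimeter relative to the domain. Let $K(\lambda):=\int_{\{f>\lambda\}}f$, so that $\int_0^\infty K\,d\lambda=\nm f_2^2$. We call $\lambda$ \emph{bad} if
\[
P(\lambda)^2<\tfrac12m_2\,\mu(\lambda),
\]
and \emph{good} otherwise. The next lemma says that a concentrated, nearly stratified function has few bad levels.

\begin{lemma}\label{lem:bad}
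For every $\eps>0$ there is $C_\eps$ such that every nonnegative $f\in H^1(\Omega)$ of mass $m$ satisfies
\[
\int_{\rm bad}K\,d\lambda\le\eps\nm f_{H^1}+C_\eps\big(1+\nm{\partial_1f}_{\Hm}^2\big).
\]
\end{lemma}

\begin{proof}
Suppose that $f_k$ violates the inequality with $C_\eps=k$. Then $\delta_k:=\nm{f_k}_2^{-1}\to0$. Define $h_k(x):=\delta_k^2f_k(\delta_kx)$ on $\Omega/\delta_k$, with associated functions $\mu_k,P_k,K_k$. The ratio $P^2/\mu$ is invariant under this scaling. Using Nash's inequality for the last bound, we have
\begin{equation}\label{eq:hk}
\nm{h_k}_2=1,\qquad\nm{\grad h_k}_2\le\frac1\eps,\qquad\nm{\partial_1h_k}_{\Hm}^2\le\frac1k,\qquad\int_{\rm bad}K_k\,d\lambda\ge\frac\eps C.
\end{equation}

Fix a large $R$. For large $k$, we apply Proposition \ref{prop:plate} to $f_k$ with
\[
S=\{A>R\delta_k\},\qquad a=R\delta_k/8,\qquad b=R^{-1/3}\delta_k.
\]
This is allowed because $A$ is Lipschitz and $\ell(y)\ge A(y_2)/2$. The result is
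\[
\limsup_{k\to\infty}\nm{h_k}_{L^2(S/\delta_k)}\le C(1+1/\eps)R^{-1/3}.
\]
The rest of $\Omega/\delta_k$ consists of two triangles, which up to translation do not depend on $k$. Let $\mathcal W$ be the disjoint union of the tangent cones of $\Omega$ at its bottom and top vertices. By Rellich's theorem, a subsequence of $h_k$ converges in $L^2$ on bounded subsets of $\mathcal W$ to some $h\in H^1(\mathcal W)$. The tail bound gives $\nm h_2=1$, and \eqref{eq:hk} gives $\partial_1h=0$. Let $\mu,P,K$ refer to $h$. By the tail bound and the lower semicontinuity of perimeter, for almost every $\lambda>0$,
\[
\mu_k(\lambda)\to\mu(\lambda),\qquad K_k(\lambda)\to K(\lambda),\qquad\liminf_kP_k(\lambda)\ge P(\lambda).
\]

For almost every $\lambda$, the set $\{h>\lambda\}$ has finite area and perimeter, so in each cone it is a bounded union of horizontal layers. In the lower cone, let $z$ be the height of its top interface. Its perimeter there is at least $\kappa_Lz$, and its area is at most $\kappa_Lz^2/2$. The same reasoning applies in the upper cone. Hence $P^2\ge2\kappa\mu$.

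Since $2\kappa>m_2/2$, almost every $\lambda$ either has $K(\lambda)=0$ or is good for $h_k$ for all large $k$. Moreover, $K_k\to K$ in $L^1(0,\infty)$ by Scheff\'e's lemma, as all these functions have integral one. Therefore $\int_{\rm bad}K_k\,d\lambda\to0$, which contradicts \eqref{eq:hk}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
We use the symmetrization method of Talenti \cite{T76}, applied to chemotaxis by D\'iaz and Nagai \cite{DN95}. Lemma \ref{lem:bad} takes the place of the isoperimetric inequality. Let $\rho^*$ be the decreasing rearrangement of $\rho$, and set
\[
k(s,t):=\int_0^s\rho^*=\max\Big\{\int\rho\chi:\ 0\le\chi\le1,\ \int\chi=s\Big\}.
\]
The maximum is attained at $\chi_s=\one_{\{\rho>\lambda\}}+\theta_s\one_{\{\rho=\lambda\}}$, where $\lambda=\rho^*(s)$ and $\theta_s\in[0,1]$. Define
\[
y(k):=\frac k{m_1-k},\qquad\Gamma(k):=\int_0^ky,\qquad\cF:=\int_0^{|\Omega|}\Gamma(k(s,t))\,\frac{ds}s.
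\]
Since $k\le\min\{m,(sX)^{1/2}\}$, we have $0\le\cF\le C\log(2+X)$. Since $|k(s,t)-k(s,t')|\le s^{1/2}\nm{\rho(t)-\rho(t')}_2$, the function $\cF$ is locally absolutely continuous. For $t'<t$, with $\chi_s$ taken at time $t$, the convexity of $\Gamma$ gives
\[
\Gamma(k(s,t))-\Gamma(k(s,t'))\le y(k(s,t))\int\chi_s\,\big(\rho(t)-\rho(t')\big).
\]
Hence $\cF'\le\int_0^{|\Omega|}s^{-1}y(k)\int\chi_s\,\partial_t\rho\,dx\,ds$. Put
\[
J(\lambda):=-\int_{\{\rho>\lambda\}}\lap\rho=\lim_{\eta\downarrow0}\frac1\eta\int_{\{\lambda<\rho\le\lambda+\eta\}}|\grad\rho|^2\ge0.
\]
Both $\grad\rho$ and $\lap\rho$ vanish almost everywhere on $\{\rho=\lambda\}$. Also,
\[
\int(u+\grad c)\cdot\grad(\rho-\lambda)_+=\int\chi_s(\rho-\lambda)(\rho-\rho_M).
\]
So \eqref{eq:strong} gives
\[
\int\chi_s\,\partial_t\rho=-J(\lambda)+\lambda\int\chi_s(\rho-\rho_M)\le-J(\rho^*(s))+k\,\partial_sk.
\]
We estimate the two resulting terms separately.

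The coarea formula and the Cauchy--Schwarz inequality give $P^2\le J|\mu'|$ for almost every $\lambda$. Moreover, $k(\mu(\lambda))=K(\lambda)$, and $\rho^*(\mu(\lambda))=\lambda$ wherever $\mu'(\lambda)<0$. The monotone substitution $s=\mu(\lambda)$ therefore yields
\[
\int_0^{|\Omega|}\frac{y(k)}sJ(\rho^*)\,ds\ge\int_{\{\mu>0\}}y(K)\frac{P^2}\mu\,d\lambda\ge\frac{m_2}2\int_{\rm good}y(K)\,d\lambda.
\]

For the other term, we use the identity
\[
\frac{m_1}2y'(k)(\partial_sk)^2-\frac{y(k)\,k\,\partial_sk}s
=\frac12\Big(\frac{m_1\partial_sk}{m_1-k}-\frac ks\Big)^2+\partial_s\Big(\frac{k^2}{2s}\Big).
\]
The right side has nonnegative integral, because $k^2/s\to0$ as $s\to0$. Together with Fubini's theorem, this gives
\[
\int_0^{|\Omega|}\frac{y(k)\,k\,\partial_sk}s\,ds\le\frac{m_1}2\int_0^{|\Omega|}y'(k)(\partial_sk)^2\,ds=\frac{m_1}2\int_0^\infty y(K)\,d\lambda.
\]

Finally, $K/m_1\le y(K)\le K/(m_1-m)$. We conclude that
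\[
\cF'\le-\frac{m_2-m_1}{2m_1}X+C\int_{\rm bad}K\,d\lambda.
\]
Lemma \ref{lem:bad} and \eqref{eq:curl} complete the proof.
\end{proof}

\subsection{Weighted estimates and the proof of Proposition \ref{prop:H}}

The coordinates
\[
\xi:=\frac{x_1-F_-(x_2)}{A(x_2)},\qquad\tau:=\int_{H/2}^{x_2}\frac{dz}{A(z)}
\]
map $\Omega$ onto the strip $(0,1)\times\R$. They satisfy
\[
dx=A^2\,d\xi\,d\tau,\qquad\partial_\xi=A\,\partial_1,\qquad|\grad_{\xi,\tau}f|\approx A|\grad f|,\qquad|\partial_\tau\log A|\le C.
\]
In addition, $A$ decays exponentially as $|\tau|\to\infty$. Double integrals below are taken with respect to $d\xi\,d\tau$.

\begin{lemma}\label{lem:L4}
We have $\nm{A^{3/4}\grad c}_4^2\le C(1+\cZ)$.
\end{lemma}

\begin{proof}
Let $R:=(1+\cZ)^{1/2}$, and write $\rho e_2=v+\grad\Pi$ with $\Pi$ of mean zero. Then
\[
\nm\Pi_2\le C\nm{\grad\Pi}_1\le C(m+\nm v_1)\le CR.
\]
The function $\Phi:=A\Pi$ has $\partial_\xi\Phi=-A^2v_1$. So on each square $Q_j:=(0,1)\times(j,j+1)$ of the strip,
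\[
\nm\Phi_{L^2(Q_j)}+\nm{\partial_\xi\Phi}_{L^2(Q_j)}+\nm{\partial_\tau\Phi}_{L^1(Q_j)}\le CR.
\]
For a compactly supported function $G$ on $\R^2$,
\[
\iint G^4\le\int\sup_\xi|G|^3\,d\tau\int\sup_\tau|G|\,d\xi\le3\nm G_{L^4}^2\nm{\partial_\xi G}_{L^2}\nm{\partial_\tau G}_{L^1}.
\]
After reflection and a cutoff, this gives $\nm\Phi_{L^4(Q_j)}\le CR$. The traces of $\Phi$ on the sides $\xi=0,1$ of $Q_j$ are also bounded by $CR$ in $L^2$. We sum over $j$ with the summable weights $A$ and $A^{1/2}$, respectively, and obtain
\[
\nm{A^{3/4}\Pi}_4+\nm{A^{3/4}\Pi}_{L^2(\partial\Omega)}\le CR.
\]

Let $\varphi$ be smooth with $\nm\varphi_{W^{1,4/3}}\le1$, so that $\nm\varphi_4+\nm\varphi_{L^2(\partial\Omega)}\le C$. Note that $\grad A^{3/4}\in L^6(\Omega)$. Since $\rho=v_2+\partial_2\Pi$,
\[
\Big|\int A^{3/4}\rho\varphi\Big|=\Big|\int A^{3/4}v_2\varphi-\int\Pi\,\partial_2(A^{3/4}\varphi)+\int_{\partial\Omega}A^{3/4}\Pi\varphi\,n_2\Big|\le CR.
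\]
By this bound and \eqref{eq:c},
\[
\int\grad(A^{3/4}c)\cdot\grad\varphi=\int A^{3/4}(\rho-\rho_M)\varphi+\int(c\grad\varphi-\varphi\grad c)\cdot\grad A^{3/4}\le CR.
\]
Now \eqref{eq:helm} gives $\nm{\grad(A^{3/4}c)}_4\le CR$. The lemma follows because $\nm{c\grad A^{3/4}}_4\le C\nm c_{12}\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
Let $G(\rho,x_2):=A(\sqrt{1+A\rho}-1)$ and $w:=A^{3/2}\hr^{1/2}$. We compute $\cH'$ by testing \eqref{eq:weak} with $\varphi:=\partial_\rho G=\frac12A^{3/2}\hr^{-1/2}$. We have
\[
\hr\,\grad\varphi=-\frac w4\big(\grad\log\hr+O(1/A)\big),\qquad\grad\rho=\hr\,\big(\grad\log\hr+O(1/A)\big).
\]
Since $\rho\le\hr$, Young's inequality gives
\[
\int(\rho\grad c-\grad\rho)\cdot\grad\varphi\ge\frac18\cI-C\int w\,\big(A^{-2}+|\grad c|^2\big).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:L4}, the last integral is at most
\[
\nm\hr_1^{1/2}\big(\nm{A^{-1}}_1^{1/2}+\nm{A^{3/4}\grad c}_4^2\big)\le C(1+\cZ).
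\]
Finally, $u$ is orthogonal to gradients, so
\[
\int\rho u\cdot\grad\varphi=-\int\varphi\,u\cdot\grad\rho=\int u_2\,(\partial_{x_2}G)(\rho,x_2).
\]
As $|\partial_{x_2}G|\le C(A\hr)^{1/2}$, this term is bounded in absolute value by $C\cZ^{1/2}$.
\end{proof}

\subsection{The moment inequality: proof of Proposition \ref{prop:V}}

The next two lemmas show that, when $V$ is small, the diffusion and chemotaxis terms in $V'$ are close to their values for a stratified density. In both proofs we use the cutoff
\[
\chi_h:=(1-A/h)_+,\qquad0<h<1.
\]
It is supported in $\{A\le h\}$ and satisfies $|\partial_\tau\chi_h|\le C$ and $0\le1-\chi_h\le A/h$.

\begin{lemma}\label{lem:trace}
For every $\eps>0$, if $V$ is sufficiently small, then
\[
\Big|\int_0^HA(z)\,\rho(F_\pm(z),z)\,dz-m\Big|\le\eps\cE.
\]
\end{lemma}

\begin{proof}
We treat the side $\xi=0$; the other is symmetric. Put
\[
f:=(A^2\hr)^{1/4},\qquad\nu:=A^2|v|,\qquad N(\xi):=\int_\R f^4\,d\tau.
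\]
Then $\int_0^1N=m+H$, and the claim is that $|N(0)-m-H|\le\eps\cE$. We have
\begin{equation}\label{eq:weights}
\iint A^{-1}\nu^2=\cZ,\qquad\iint A^{1/2}|\grad_{\xi,\tau}f|^2\le C\cI.
\end{equation}
Let $\Theta\in H_0^1(0,1)$, and let $\chi(\tau)$ be bounded and Lipschitz. Apply \eqref{eq:curl} to $\Psi=A\chi(\tau)\Theta(\xi)$. Since $\hr-\rho$ does not depend on $\xi$, we obtain
\begin{equation}\label{eq:stripcurl}
\Big|\iint f^4\chi\Theta'\Big|=\Big|\iint A^2\rho\,\chi\Theta'\Big|\le C\iint\nu\,\big[(|\chi|+|\chi'|)|\Theta|+|\chi\Theta'|\big].
\end{equation}
Fix $0<b<1$, and let $\overline N$ be the mean of $N$ over $(0,b)$.

\emph{Step 1: comparing $N(0)$ with $\overline N$.} Take a partition of unity $(\phi_i)_{i\in\mathbb Z}$ on $\R$, with $\phi_i\ge0$ supported in $J_i:=[(i-1)b,(i+1)b]$ and $|\phi_i'|\le1/b$. Put
\[
R_i:=(0,b)\times J_i,\qquad I_i:=\iint_{R_i}|\grad_{\xi,\tau}f|^2,\qquad N_i(\xi):=\int\phi_if^4\,d\tau,
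\]
and let $\overline N_i$ be the mean of $N_i$ over $(0,b)$. In \eqref{eq:stripcurl}, take $\chi=\phi_i$ and $\Theta'=(N_i-\overline N_i)\one_{(0,b)}$. As $\nm\Theta_{L^2}\le b\nm{\Theta'}_{L^2}$, we get
\begin{equation}\label{eq:Ni1}
\int_0^b|N_i-\overline N_i|^2\,d\xi\le Cb\iint_{R_i}\nu^2.
\end{equation}

For $0<\delta\le b$, cut $(0,\delta)\times J_i$ into rectangles of width $\delta$ and height between $\delta$ and $2\delta$. On each of them, the trace and Poincar\'e inequalities bound $\int|f(\delta,\tau)-f(0,\tau)|^4\,d\tau$ by $C\delta$ times the square of the Dirichlet integral of $f$. Summing, and using the triangle inequality in $L^4(\phi_i\,d\tau)$, we find
\begin{equation}\label{eq:Ni2}
|N_i(\delta)^{1/4}-N_i(0)^{1/4}|^4\le C\delta I_i^2.
\end{equation}

Let $e_i:=|N_i(0)^{1/4}-\overline N_i^{1/4}|$, and suppose that $e_i>0$. The continuous function $N_i$ attains its mean. So there is a first $\delta\in(0,b]$ at which $|N_i^{1/4}-\overline N_i^{1/4}|=e_i/2$. By \eqref{eq:Ni2}, $e_i^4\le C\delta I_i^2$. On $(0,\delta)$ we have $|N_i-\overline N_i|\ge(e_i/2)^4$, so \eqref{eq:Ni1} gives $\delta e_i^8\le Cb\iint_{R_i}\nu^2$. We multiply these two bounds and use that $A$ is comparable to a constant on $R_i$. This yields
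\[
e_i^4\le Cb^{1/3}\Big(\iint_{R_i}A^{-1}\nu^2\Big)^{1/3}\Big(\iint_{R_i}A^{1/2}|\grad_{\xi,\tau}f|^2\Big)^{2/3}.
\]
By the triangle inequality in $\ell^4$, H\"older's inequality and \eqref{eq:weights},
\[
|N(0)^{1/4}-\overline N^{1/4}|^4\le\sum_ie_i^4\le Cb^{1/3}\cE.
\]
Consequently, for every $\eta>0$,
\[
|N(0)-\overline N|\le\eta\overline N+C_\eta b^{1/3}\cE.
\]

\emph{Step 2: comparing $\overline N$ with $m+H$.} With $\Theta'=b^{-1}\one_{(0,b)}-1$, we have $\overline N-m-H=\iint A^2\rho\,\Theta'$. Insert $1=\chi_h+(1-\chi_h)$. We use \eqref{eq:stripcurl} for the first part and \eqref{eq:HV} for the second:
\[
|\overline N-m-H|\le\frac Cb\int_{\{A<h\}}|v|\,dx+\frac1{bh}\int A\rho\,dx\le\frac Cb\Big(h^{1/2}\cZ^{1/2}+\frac{V^{1/2}}h\Big).
\]
The lemma follows by choosing $\eta$, then $b$, then $h$, and finally $V$ small.
\end{proof}

\begin{lemma}\label{lem:chemo}
For every $\eps>0$, if $V$ is sufficiently small, then
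\[
\Big|\int A\rho\,\partial_2c+\frac{m^2}2\Big|\le\eps\cE.
\]
\end{lemma}

\begin{proof}
Let $M(z):=\int_{\{x_2<z\}}\rho$ and $\Sigma:=A^{3/4}\hr^{1/4}(|\grad\log\hr|+1/A)$, so that $\nm\Sigma_2^2\le2\cI$. The function $G_1:=(A\hr)^{3/4}$ satisfies $G_1+|\grad G_1|\le C\hr^{1/2}\Sigma$. Hence $\nm{G_1}_2\le C\nm{G_1}_{W^{1,1}}\le C\cI^{1/2}$. In turn, $G_2:=A^{3/2}\hr$ satisfies $G_2+|\grad G_2|\le CG_1\Sigma$, so $\nm{G_2}_{W^{1,1}}\le C\cI$. The $W^{1,1}$ norm bounds the $L^1$ traces on horizontal lines uniformly. Therefore
\begin{equation}\label{eq:GN}
\int(A\rho)^{3/2}\le C\cI,\qquad\sup_zA(z)^{3/2}M'(z)\le C\cI.
\end{equation}

Define $S(x):=\int_{F_-(x_2)}^{x_1}\partial_2c(s,x_2)\,ds$. The equation for $c$ and its Neumann condition give
\[
\partial_1S=\partial_2c,\qquad\partial_2S=-\partial_1c-\int_{F_-(x_2)}^{x_1}(\rho-\rho_M)\,ds.
\]
They also show that the value of $S$ on the right boundary is $S_+:=\rho_M\cA-M$. The function $T:=S-\xi S_+$ vanishes on $\partial\Omega$, and $\partial_1T=\partial_2c-S_+/A$. Thus
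\[
\int A\rho\,\partial_2c=\int\rho S_++\int A\rho\,\partial_1T=\rho_MV-\frac{m^2}2+\int A\rho\,\partial_1T.
\]

It remains to bound the last integral. Let $\langle|\grad c|\rangle$ be the average of $|\grad c|$ over the horizontal cross-section. Then
\[
|\partial_1T|\le|\grad c|+\langle|\grad c|\rangle,\qquad\frac{|T|}A+|\grad T|\le C\big(|\grad c|+\langle|\grad c|\rangle+M'+1\big).
\]
Near the two vertices, we apply \eqref{eq:curl} with $\Psi=A\chi_hT$. By Jensen's inequality, Lemma \ref{lem:L4} and \eqref{eq:GN},
\begin{align*}
\Big|\int A\chi_h\rho\,\partial_1T\Big|^2&\le C\cZ\int_{\{A<h\}}A\,\big(|\grad c|^2+(M')^2+1\big)\,dx\\
&\le C\cZ\,h^{1/2}\Big(\nm{A^{3/4}\grad c}_4^2+m\sup_zA^{3/2}M'+1\Big)\le Ch^{1/2}\cE^2.
\end{align*}
For the remaining part, H\"older's inequality, \eqref{eq:HV}, \eqref{eq:GN} and Lemma \ref{lem:L4} give
\[
\Big|\int A(1-\chi_h)\rho\,\partial_1T\Big|\le\frac1h\nm{A^2\rho}_1^{1/4}\nm{A\rho}_{3/2}^{3/4}\nm{A^{3/4}\partial_1T}_4\le\frac ChV^{1/4}\cE.
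\]
We choose $h$ small, and then $V$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:V}]
Testing \eqref{eq:weak} with $\cA$ gives
\[
V'=-g\int A\rho v_2-\int A\,\partial_2\rho+\int A\rho\,\partial_2c.
\]
Since $\Omega$ is simply connected, $v=\grad^\perp\psi$ for some $\psi\in H_0^1(\Omega)$. By \eqref{eq:curl} with $\Psi=A\psi$, and because $A'$ is nonincreasing,
\[
\int A\rho v_2=\int\grad\psi\cdot\grad(A\psi)=\cZ+\frac12\int A'\,\partial_2(\psi^2)\ge\cZ.
\]
For the diffusion term, integration by parts gives
\[
-\int A\,\partial_2\rho=\int A'\rho+\int_0^HA\,\big[F_+'\,\rho(F_+,z)-F_-'\,\rho(F_-,z)\big]\,dz.
\]
By convexity of $\Omega$, we have $A'\le\kappa_L$, $F_+'\le F_+'(0)$ and $F_-'\ge F_-'(0)$. Also, $F_+'(0)-F_-'(0)=\kappa_L$. Lemma \ref{lem:trace} therefore bounds the diffusion term by $2\kappa_Lm+C\eps\cE$ when $V$ is small. Lemma \ref{lem:chemo} bounds the chemotaxis term by $-\frac12m^2+\eps\cE$. Since $\eps$ is arbitrary, the proposition follows.
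\end{proof}

\end{document}
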